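\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\paf}{\partial f(\x_0)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
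\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\NMSE}{NMSE}

\begin{document}
\title{\bf Sharp MSE Formulas for Proximal Denoising\\ at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a signal $\x_0$ from $\y=\x_0+\sigma\vb$, with $\vb$ standard normal, by the minimizer of $\frac12\|\y-\x\|^2+\sigma\la f(\x)$, where $f$ is convex. Oymak and Hassibi showed that the supremum over $\sigma$ of the normalized mean-squared-error (NMSE) is the mean-squared-distance of $\vb$ to $\la\paf$. We give a formula for the NMSE at every $\sigma$. It is the same expression with the subdifferential replaced by an $\eps$-subdifferential, where $\eps$ solves a scalar convex problem. For every penalty, signal and dimension, the formula predicts $\sqrt{\NMSE}$ to within $1$, and it predicts the average of the NMSE over $(0,\sigma)$ to within $1$. The same argument shows that the normalized error is within $1$, in mean square, of Chatterjee's fixed point $t$. This lowers the error in the approximation $\NMSE\approx t^2$ from order $t^{3/2}$ to the optimal order $t$. We also prove that the optimally tuned worst case NMSE exceeds the statistical dimension of the descent cone by at most $1$, with no structural condition on $f$. This constant is optimal even for the $\ell_1$ norm. The results extend to any noise that satisfies a Poincar\'e inequality.
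\end{abstract}

\section{Introduction}

Let $\x_0\in\R^n$ be an unknown signal and let $\y=\x_0+\sigma\vb$ be a noisy copy of it. When $\x_0$ is sparse, of low rank or piecewise constant, a standard estimate is given by Moreau's proximity operator \cite{Mor},
\begin{equation}\label{prox}
\prox_f(\y,\sigma\la)=\arg\min_{\x}\Big\{\tfrac12\|\y-\x\|^2+\sigma\la f(\x)\Big\}.
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm, $\la>0$, and $f$ is a convex penalty suited to the structure, such as the $\ell_1$ norm, the nuclear norm or the total variation. We measure performance by
\[
\NMSE(\sigma)=\frac{\E\|\prox_f(\x_0+\sigma\vb,\sigma\la)-\x_0\|^2}{\sigma^2}.
\]
Two notions are needed to describe this quantity.
\begin{itemize}
\item \emph{Mean-squared-distance:} For a nonempty set $\Cc$, put $\D(\Cc)=\E[\dist(\vb,\Cc)^2]$.
\item \emph{Approximate subdifferential:} For $\eps\ge0$, put
\[
\partial_\eps f(\x_0)=\{\s:\ f(\x)\ge f(\x_0)+\ip{\s}{\x-\x_0}-\eps\ \text{ for all }\x\}.
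\]
These sets are closed and convex, they increase with $\eps$, and $\partial_0f(\x_0)$ is the subdifferential $\paf$.
\end{itemize}
For standard normal $\vb$ and finite $f$, the main theorem of Oymak and Hassibi \cite[Theorem 1.1]{OH} is
\begin{equation}\label{OH}
\sup_{\sigma>0}\NMSE(\sigma)=\lim_{\sigma\to0}\NMSE(\sigma)=\D(\la\paf).
\end{equation}
This identifies one end of the curve $\sigma\mapsto\NMSE(\sigma)$. At a given $\sigma$ it can be far from the truth. For instance, $\D(\la\paf)\ge n$ whenever $f$ is differentiable at $\x_0$, however strongly the estimator shrinks. Our main result describes the whole curve.

\begin{thm}[NMSE at every noise level]\label{main}
Let $f:\R^n\to\R\cup\{+\infty\}$ be closed, proper and convex, with $\paf\ne\emptyset$. Let $\la>0$ and let $\vb$ be standard normal. For $\sigma>0$, put
\begin{equation}\label{formula}
D_\sigma=\D(\la\partial_{\eps(\sigma)}f(\x_0)),\qquad\text{where}\quad
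\eps(\sigma)\in\arg\min_{\eps\ge0}\Big\{\D(\la\partial_\eps f(\x_0))+\frac{2\la\eps}{\sigma}\Big\}.
\end{equation}
Then, for every $\sigma>0$,
\begin{equation}\label{maineq}
\Big|\sqrt{\NMSE(\sigma)}-\sqrt{D_\sigma}\Big|\le1
\qquad\text{and}\qquad
0\le\frac1\sigma\int_0^\sigma\big(D_r-\NMSE(r)\big)\,dr\le1 .
\end{equation}
Both $\NMSE(\sigma)$ and $D_\sigma$ are nonincreasing in $\sigma$, and both tend to $\D(\la\paf)$ as $\sigma\to0$.
\end{thm}

\noindent{\bf Remark 1:} The last sentence contains \eqref{OH}. The new content is the formula \eqref{formula} and the bounds \eqref{maineq}, whose right-hand sides do not depend on $n$, $f$, $\x_0$, $\la$ or $\sigma$.

\smallskip
\noindent{\bf Remark 2:} The constant $1$ in the second bound is optimal. The constant in the first cannot be lowered below $1/\sqrt{2\pi}$, even when $D_\sigma$ is large. Both claims are proved in Section \ref{sec:tight}.

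\subsection{Examples}

\noindent\emph{1.} {\bf Norms:} If $f$ is a norm with dual norm $f^\circ$, then
\[
\partial_\eps f(\x_0)=\{\s:\ f^\circ(\s)\le1,\ \ip{\s}{\x_0}\ge f(\x_0)-\eps\}.
\]
The subdifferential is a face of the dual unit ball. At a positive noise level, \eqref{formula} replaces this face by a cap around it.

\smallskip
\noindent\emph{2.} {\bf Constraints:} Let $\la=1$ and let $f$ be the indicator function of a closed convex set $\Cc\ni\x_0$, so that \eqref{prox} is the projection onto $\Cc$. Then $\paf$ is the polar of the tangent cone at $\x_0$. For $\eps>0$,
\[
\partial_\eps f(\x_0)=\eps\,(\Cc-\x_0)^\circ,\qquad(\Cc-\x_0)^\circ=\{\s:\ \ip{\s}{\x-\x_0}\le1\text{ for all }\x\in\Cc\}.
\]
Thus the risk of constrained least squares is determined by the distances from $\vb$ to the dilates of one polar set.

\subsection{Relevant literature}

The standard description of the risk at a fixed noise level is due to Chatterjee \cite{Cha}. For constrained least squares, he defined a number $t$ by maximizing a penalized local Gaussian width; see \eqref{width}. He proved that the normalized error is $t+O(\sqrt t)$ with high probability, and that $\NMSE=t^2+O(t^{3/2})$ for $t\ge1$. Penalized versions appear in \cite{vW,CGZ,Bel}. Van de Geer and Wainwright \cite{vW} and Bellec and Tsybakov \cite{BT} showed that the error has fluctuations of constant order around its own mean or median, which does not say where that center lies. To our knowledge, the best general bound on its distance from $t$ has remained of order $\sqrt t$. The recent papers \cite{PZ,Sha} use Chatterjee's result up to constant factors.

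A second line of work bounds the gap
\begin{equation}\label{gap}
\inf_{\la>0}\D(\la\paf)-\D(\cone(\paf)).
\end{equation}
The first term is the optimally tuned value of \eqref{OH}. The second locates the phase transition in compressed sensing. When $f$ is a norm, Amelunxen, Lotz, McCoy and Tropp \cite[Theorem 4.3]{ALMT} bound \eqref{gap} by $2\sup_{\s\in\paf}\|\s\|/f(\x_0/\|\x_0\|)$, which gives $2\sqrt{n/k}$ for $k$-sparse signals. Under decomposability conditions, the bounds of \cite{OH} and of Foygel and Mackey \cite{FM} grow at least like $\D(\cone(\paf))^{1/2}$. Daei, Haddadi, Amini and Lotz \cite{DHAL} show that the bound of \cite{ALMT} can be arbitrarily large for total variation, and give another that depends on the shape of $\paf$. Kuske and Petra \cite[Conjecture 3.1]{KP} conjecture that the gap remains small for certain constrained $\ell_1$ and total variation penalties.

The work closest to our Theorem \ref{equiv} is that of Shang \cite{Sha}. It replaces the random Lagrange multiplier of a constrained estimator by a deterministic one. The multiplier minimizes an expected gap which, by strong convexity, dominates the squared distance between the two estimators. For $\ell_q$ ellipsoids, $\ell_1$ balls and intersections of $\ell_1$ and $\ell_\infty$ balls, with Gaussian or symmetric Poincar\'e noise, this yields the risk up to constant factors. We use a reduction of the same kind.

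This paper adds the following to these results.
\begin{itemize}
\item The formula \eqref{OH} is extended to every noise level, with a dimension-free error.
\item Chatterjee's approximation is improved to $|\NMSE-t^2|\le2t+1$, which has the optimal order.
\item The gap \eqref{gap} is at most $1$ for every convex $f$, including all the penalties in \cite{DHAL,KP}.
\item An estimator with $p$ arbitrary convex constraints is within $p\sigma^2$, in mean square, of penalized estimators with deterministic weights. The factor $p$ is optimal.
\end{itemize}

\section{Main Contributions}

\subsection{Notation}

For a nonempty closed convex set $\Cc$, we write $\Proj(\z,\Cc)$ for the point of $\Cc$ nearest to $\z$, and $\Pi(\z,\Cc)=\z-\Proj(\z,\Cc)$. Sums of sets are Minkowski sums, and $\cone(\Sc)=\bigcup_{\la\ge0}\la\Sc$. For real $a$, put $a_+=\max(a,0)$ and $a_-=(-a)_+$.

From now on, $\vb$ is any random vector in $\R^n$ whose \emph{spread constant} \cite{ABS},
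\[
\kappa=\sup\{\Var F(\vb):\ F:\R^n\to\R\text{ is $1$-Lipschitz}\},
\]
is finite. In particular $\E\|\vb\|^2<\infty$. Both $\D(\cdot)$ and $\NMSE$ refer to this $\vb$. The spread constant is at most the Poincar\'e constant, and $\kappa=1$ for standard normal noise (Fact \ref{gauss}).

The function $f$, the point $\x_0$ and the weight $\la$ are as in Theorem \ref{main}. We abbreviate
\[
\Kc_\eps=\la\partial_\eps f(\x_0),\qquad
\w_\sigma(\z)=\frac{\prox_f(\x_0+\sigma\z,\sigma\la)-\x_0}{\sigma},\qquad
h_\sigma(\w)=\frac{\la}{\sigma}\big(f(\x_0+\sigma\w)-f(\x_0)\big).
\]
Thus $\NMSE(\sigma)=\E\|\w_\sigma(\vb)\|^2$, and $\w_\sigma(\z)$ minimizes $\frac12\|\z-\w\|^2+h_\sigma(\w)$ over $\w$.

\subsection{Results on denoising}

Theorem \ref{main} is a special case of the next result, which approximates the error vector itself.

\begin{thm}[The error vector]\label{vector}
The minimum in \eqref{formula} is attained. Put $\Delta(\sigma)=\frac1\sigma\int_0^\sigma(D_r-\NMSE(r))\,dr$. For every $\sigma>0$,
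\begin{equation}\label{vectoreq}
\E\big\|\w_\sigma(\vb)-\Pi(\vb,\Kc_{\eps(\sigma)})\big\|^2\le\Delta(\sigma)\le\kappa .
\end{equation}
In particular $|\sqrt{\NMSE(\sigma)}-\sqrt{D_\sigma}|\le\sqrt{\Delta(\sigma)}$. Both $\NMSE(\sigma)$ and $D_\sigma$ are nonincreasing. As $\sigma\to0$, both tend to $\D(\Kc_0)$, and $\Delta(\sigma)\to0$. If $\vb$ is standard normal, then for all $u\ge0$,
\[
\Pro\big(\|\w_\sigma(\vb)-\Pi(\vb,\Kc_{\eps(\sigma)})\|>1+u\big)\le e^{-u^2/2}.
\]
\end{thm}

The second result concerns Chatterjee's fixed point $t_\sigma$, which is defined by
\begin{equation}\label{width}
m_\sigma(t)=\E\sup_{\|\w\|\le t}\{\ip{\vb}{\w}-h_\sigma(\w)\},\qquad
t_\sigma=\arg\max_{t\ge0}\Big\{m_\sigma(t)-\frac{t^2}{2}\Big\}.
\end{equation}

\begin{thm}[The fixed point]\label{fixed}
For every $\sigma>0$,
\begin{equation}\label{fixedeq}
\E\big(\|\w_\sigma(\vb)\|-t_\sigma\big)^2\ \le\ \frac1\sigma\int_0^\sigma\NMSE(r)\,dr-\big(2m_\sigma(t_\sigma)-t_\sigma^2\big)\ \le\ \kappa .
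\end{equation}
In particular $|\sqrt{\NMSE(\sigma)}-t_\sigma|\le\sqrt\kappa$. If $\vb$ is standard normal, then for all $u\ge0$,
\[
\Pro\big(\big|\|\w_\sigma(\vb)\|-t_\sigma\big|>1+u\big)\le e^{-u^2/2}.
\]
\end{thm}

\noindent{\bf Remark:} For projection onto a cone with vertex $\x_0$, \eqref{fixedeq} reduces to the known fact that the statistical dimension exceeds the squared Gaussian width by at most $1$; see \cite[Proposition 10.2]{ALMT}.

\subsection{Relating the constrained and the regularized estimators}

\begin{thm}[Optimal tuning]\label{tuning}
For any nonempty convex sets $\Sc_1,\dots,\Sc_p\subseteq\R^n$,
\begin{equation}\label{tuningeq}
0\le\inf_{\la_1,\dots,\la_p>0}\D\Big(\sum_{i=1}^p\la_i\Sc_i\Big)-\D\Big(\sum_{i=1}^p\cone(\Sc_i)\Big)\le p\kappa .
\end{equation}
In particular, for standard normal noise, the gap \eqref{gap} lies in $[0,1]$.
\end{thm}

Theorem \ref{tuning} compares worst case errors. The next result compares the estimators themselves at a fixed noise level.

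\begin{thm}[Constraints and penalties]\label{equiv}
Let $\Cc\subseteq\R^n$ be closed and convex, let $f_1,\dots,f_p:\R^n\to\R$ be convex, and assume that $\Cc'=\{\x\in\Cc:f_i(\x)\le c_i\text{ for all }i\}$ is nonempty. Let $\y=\x_0+\sigma\vb$, with $\x_0\in\R^n$ arbitrary. For $\tau\in[0,\infty)^p$, let $\x_\tau(\y)$ be the minimizer in
\[
Q(\y,\tau)=\min_{\x\in\Cc}\Big\{\tfrac12\|\y-\x\|^2+\sum_{i=1}^p\tau_i(f_i(\x)-c_i)\Big\}.
\]
Then
\begin{equation}\label{equiveq}
\inf_{\tau\in(0,\infty)^p}\E\|\x_\tau(\y)-\Proj(\y,\Cc')\|^2\le p\kappa\sigma^2 .
\end{equation}
Any maximizer $\tau$ of $\E\,Q(\y,\tau)$ over $[0,\infty)^p$ satisfies $\E\|\x_\tau(\y)-\Proj(\y,\Cc')\|^2\le p\kappa\sigma^2$.
\end{thm}

\noindent{\bf Remark:} Take standard normal noise and the $\ell_1$ ball of radius $\rho$, with $0<\rho<\E\|\y\|_1$. The maximizer $\tau$ then solves $\sum_j\E(|y_j|-\tau)_+=\rho$. So the root-mean-squared-error of projection onto the ball is within $\sigma$ of that of soft-thresholding at $\tau$, and the latter is computed one coordinate at a time.

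\subsection{Connection to linear inverse problems and LASSO}

Donoho, Johnstone and Montanari \cite{DJM} observed that optimally tuned denoising risks match phase transitions in compressed sensing. For each fixed signal, this correspondence holds for every convex penalty.

\begin{cor}\label{phase}
Let $\vb$ be standard normal and assume that $\x_0$ does not minimize $f$. Put $N=\inf_{\la>0}\sup_{\sigma>0}\NMSE(\sigma)$. Let $\A\in\R^{m\times n}$ have independent standard normal entries, let $0<\eta<1$, and put $a=\sqrt{8n\log(4/\eta)}$. The probability that $\x_0$ is the unique minimizer of $f(\x)$ subject to $\A\x=\A\x_0$ is at least $1-\eta$ if $m\ge N+a$, and at most $\eta$ if $m\le N-1-a$.
\end{cor}

Theorem \ref{vector} also gives the prediction error of the generalized LASSO for any fixed design.

\begin{cor}\label{lasso}
Let $f$ be a norm, let $\A\in\R^{m\times n}$ be fixed, and let $\y=\A\x_0+\sigma\vb$, where now $\vb\in\R^m$. Let $\x^*$ minimize $\frac12\|\y-\A\x\|^2+\sigma\la f(\x)$, and let $\bar\x$ minimize $f(\x)$ subject to $\A\x=\A\x_0$. Then Theorem \ref{vector} holds with $\w_\sigma(\vb)=\A(\x^*-\x_0)/\sigma$ and $\Kc_\eps=\{\ub\in\R^m:\A^T\ub\in\la\partial_\eps f(\bar\x)\}$.
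\end{cor}

\subsection{Organization of the paper}

In each theorem, the estimator chooses a scalar from the data: a tolerance $\eps$, a radius $t$ or a multiplier $\la$. The proofs bound the cost of fixing that scalar in advance.

\smallskip
\noindent$\bullet$ {\bf Section \ref{sec:swap}, The cost of fixing a parameter:} We show that the cost is at most $\kappa/2$ per parameter.

\noindent$\bullet$ {\bf Section \ref{sec:nmse}, Calculation of the NMSE:} We prove Theorems \ref{vector} and \ref{fixed}, and hence Theorem \ref{main}.

\noindent$\bullet$ {\bf Section \ref{sec:tuning}, Optimal tuning:} We prove Theorems \ref{tuning} and \ref{equiv}, and the two corollaries.

\noindent$\bullet$ {\bf Section \ref{sec:tight}, Tightness:} We give examples in which the bounds are approached.

\smallskip
\noindent Standard facts are collected in Appendix \ref{app}.

\section{The Cost of Fixing a Parameter}\label{sec:swap}

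\subsection{A deterministic bound}

We begin with a form of the classical gradient bound for nonnegative smooth functions.

\begin{lem}\label{lip}
Let $\Gamma:\R^n\to[0,\infty)$ be such that $\Gamma(\z)-\frac12\|\z\|^2$ is concave. Then $\sqrt{2\Gamma}$ is $1$-Lipschitz.
\end{lem}
\begin{proof}
Fix $\z$. A finite concave function has a supergradient at $\z$, so there is a vector $\q$ with
\[
\Gamma(\z')\le\Gamma(\z)+\ip{\q}{\z'-\z}+\tfrac12\|\z'-\z\|^2\qquad\text{for all }\z'.
\]
Taking $\z'=\z-\q$ and using $\Gamma\ge0$ gives $\|\q\|^2\le2\Gamma(\z)$. Inserting this into the display gives $2\Gamma(\z')\le(\sqrt{2\Gamma(\z)}+\|\z'-\z\|)^2$ for all $\z'$.
\end{proof}

\subsection{Exchanging the minimum and the expectation}

\begin{propo}\label{swap}
Let $U:\R^n\times(0,\infty)\to\R$ and $V(\z)=\inf_{\theta>0}U(\z,\theta)$. Assume that
\begin{itemize}
\item[(i)] for each $\theta$, the function $\z\mapsto U(\z,\theta)-\frac12\|\z\|^2$ is concave;
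\item[(ii)] for each $\z$, the function $\theta\mapsto U(\z,\theta)$ is convex;
\item[(iii)] $V$ is finite and convex.
\end{itemize}
Then $\displaystyle\inf_{\theta>0}\E[U(\vb,\theta)-V(\vb)]\le\kappa/2$.
\end{propo}

\begin{proof}
Put $\Gamma_\theta=U(\cdot,\theta)-V\ge0$. By (i), (iii) and Lemma \ref{lip}, $\sqrt{2\Gamma_\theta}$ is $1$-Lipschitz. We will attach a sign to this function so that it stays $1$-Lipschitz, and then choose $\theta$ to make its mean nearly zero. Define
\begin{align*}
L&=\{(\z,\theta):\ U(\z,\theta')<U(\z,\theta)\text{ for some }\theta'<\theta\},\\
R&=\{(\z,\theta):\ U(\z,\theta')<U(\z,\theta)\text{ for some }\theta'>\theta\}.
\end{align*}
By (ii) these sets are disjoint. Their union is $\{(\z,\theta):\Gamma_\theta(\z)>0\}$. By (i) and (ii), $U$ is continuous in each variable separately, so the sections of $L$ and $R$ in either variable are open. Put
\[
Z_\theta(\z)=\begin{cases}\sqrt{2\Gamma_\theta(\z)}&\text{on }L,\\-\sqrt{2\Gamma_\theta(\z)}&\text{on }R,\\0&\text{elsewhere.}\end{cases}
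\]

\noindent{\bf Claim 1:} $Z_\theta$ is $1$-Lipschitz.

If $Z_\theta(\z)Z_\theta(\z')\ge0$, the required bound follows from the one for $|Z_\theta|$. Otherwise the segment from $\z$ to $\z'$ meets the sections of both $L$ and $R$. These are open and disjoint, and the segment is connected. So it contains a point $\z''$ with $Z_\theta(\z'')=0$, and
\[
|Z_\theta(\z)-Z_\theta(\z')|=|Z_\theta(\z)|+|Z_\theta(\z')|\le\|\z-\z''\|+\|\z''-\z'\|=\|\z-\z'\|.
\]

\noindent{\bf Claim 2:} For each $\z$, the map $\theta\mapsto Z_\theta(\z)$ is continuous and nondecreasing, and
\[
\lim_{\theta\to0}Z_\theta(\z)\le0\le\lim_{\theta\to\infty}Z_\theta(\z).
\]

The absolute value is continuous in $\theta$, and the sign is locally constant where $Z_\theta(\z)\ne0$. This gives continuity. Next let $\theta_1<\theta_2$. If $(\z,\theta_1)\in L$, then by (ii) $U(\z,\cdot)$ increases on $[\theta_1,\infty)$. Hence $(\z,\theta_2)\in L$ and $Z_{\theta_1}(\z)\le Z_{\theta_2}(\z)$. The case $(\z,\theta_2)\in R$ is symmetric. In all other cases $Z_{\theta_1}(\z)\le0\le Z_{\theta_2}(\z)$.

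Suppose that the limit at $\infty$ is negative. Then $(\z,\theta)\notin L$ for every $\theta$, so $U(\z,\cdot)$ is nonincreasing. Therefore $\Gamma_\theta(\z)\to0$ as $\theta\to\infty$, which is a contradiction. The limit at $0$ is handled in the same way, with $R$ in place of $L$.

\smallskip
By Claim 1, $\mu(\theta)=\E Z_\theta(\vb)$ is finite. By Claim 2 and monotone convergence, $\mu$ is continuous and $\mu(0+)\le0\le\mu(\infty)$. Hence $\inf_\theta|\mu(\theta)|=0$. Finally, Claim 1 gives
\[
2\,\E\Gamma_\theta(\vb)=\Var Z_\theta(\vb)+\mu(\theta)^2\le\kappa+\mu(\theta)^2.\qedhere
\]
\end{proof}

\begin{cor}[Several parameters]\label{swapp}
Let $U:\R^n\times(0,\infty)^p\to\R$ be jointly convex and satisfy (i). Assume that $V(\z)=\inf_\theta U(\z,\theta)$ is finite. Then $\inf_\theta\E[U(\vb,\theta)-V(\vb)]\le p\kappa/2$.
\end{cor}
\begin{proof}
Let $U_j(\z,\theta_1,\dots,\theta_j)$ be the infimum of $U$ over $\theta_{j+1},\dots,\theta_p$, so that $U_0=V$ and $U_p=U$. Each $U_j$ is finite. By Fact \ref{partial}, it is jointly convex and satisfies (i). Fix $\eta>0$. Once $\theta_1,\dots,\theta_{j-1}$ are chosen, Proposition \ref{swap} applies to $U_j$ as a function of $(\z,\theta_j)$. It gives $\theta_j$ with $\E[U_j-U_{j-1}]\le\kappa/2+\eta$. Sum over $j$ and let $\eta\to0$.
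\end{proof}

\section{Calculation of the NMSE}\label{sec:nmse}

\subsection{The dual problem}

Define
\[
e(\s)=\sup_{\x}\big\{\ip{\s}{\x-\x_0}-\la(f(\x)-f(\x_0))\big\}.
\]
This function is closed, convex and nonnegative, and $\Kc_\eps=\{\s:e(\s)\le\la\eps\}$. The convex conjugate of $h_\sigma$ is $e/\sigma$. By Fact \ref{moreau}, the vector $\s_\sigma(\z)=\z-\w_\sigma(\z)$ is the unique minimizer in
\begin{equation}\label{dual}
V_\sigma(\z)=\min_{\s}\Big\{\tfrac12\|\z-\s\|^2+\frac{e(\s)}{\sigma}\Big\}.
\end{equation}
The function $V_\sigma$ is finite and, by Fact \ref{partial}, convex.

The next lemma is classical in the theory of Moreau--Yosida regularization; see \cite[Proposition 2.6]{Bre}. For constraints, a closely related integral identity is used in \cite{PZ}.

\begin{lem}\label{yosida}
For each $\z$, the norm $\|\w_\sigma(\z)\|$ is nonincreasing in $\sigma$ and tends to $\dist(\z,\Kc_0)$ as $\sigma\to0$. Moreover $2\sigma V_\sigma(\z)=\int_0^\sigma\|\w_r(\z)\|^2dr$.
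\end{lem}
\begin{proof}
Put $d=\dist(\z,\Kc_0)$. Taking $\s=\Proj(\z,\Kc_0)$ in \eqref{dual} gives
\begin{equation}\label{test}
0\le\sigma\|\w_\sigma(\z)\|^2+2e(\s_\sigma(\z))=2\sigma V_\sigma(\z)\le\sigma d^2 .
\end{equation}
So Fact \ref{envelope} applies to $2\sigma V_\sigma(\z)=\min_\s\{\sigma\|\z-\s\|^2+2e(\s)\}$, and gives the monotonicity and the integral identity. By \eqref{test}, $\|\w_\sigma(\z)\|\le d$, and $e(\s_\sigma(\z))\to0$ as $\sigma\to0$. Thus $\s_\sigma(\z)$ is bounded. Since $e$ is closed, all its cluster points lie in $\Kc_0$. Therefore $\|\w_\sigma(\z)\|\to d$.
\end{proof}

Taking expectations, we find that $\NMSE(\sigma)$ is nonincreasing, that it tends to $\D(\Kc_0)$ as $\sigma\to0$, and that
\begin{equation}\label{average}
2\,\E V_\sigma(\vb)=\frac1\sigma\int_0^\sigma\NMSE(r)\,dr .
\end{equation}

\subsection{Fixing the tolerance}

The link between proximal steps and $\eps$-subgradients is familiar from bundle methods \cite{HL}. We need the following form of it.

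\begin{lem}\label{tolerance}
For $\eps\ge0$, put $U(\z,\eps)=\frac12\dist(\z,\Kc_\eps)^2+\la\eps/\sigma$. Then $U(\z,\cdot)$ is convex and continuous on $[0,\infty)$, its minimum is $V_\sigma(\z)$, and
\begin{equation}\label{tol}
\|\w_\sigma(\z)-\Pi(\z,\Kc_\eps)\|^2\le2\big(U(\z,\eps)-V_\sigma(\z)\big).
\end{equation}
\end{lem}
\begin{proof}
The set $\{(\s,\eps):e(\s)\le\la\eps\}$ is convex, so $U$ is convex by Fact \ref{partial}. This gives continuity on $(0,\infty)$. Put $\q_\eps=\Proj(\z,\Kc_\eps)$. We have $\|\z-\q_\eps\|\le\dist(\z,\Kc_0)$, and every cluster point of $\q_\eps$ as $\eps\to0$ lies in $\Kc_0$. This gives continuity at $0$.

Since $e(\q_\eps)\le\la\eps$, Fact \ref{moreau} applied to \eqref{dual} gives
\[
U(\z,\eps)\ge\tfrac12\|\z-\q_\eps\|^2+\frac{e(\q_\eps)}{\sigma}\ge V_\sigma(\z)+\tfrac12\|\q_\eps-\s_\sigma(\z)\|^2 .
\]
This is \eqref{tol}, because $\q_\eps-\s_\sigma(\z)=\w_\sigma(\z)-\Pi(\z,\Kc_\eps)$. For $\eps=e(\s_\sigma(\z))/\la$ we have $\s_\sigma(\z)\in\Kc_\eps$, and so $U(\z,\eps)\le V_\sigma(\z)$.
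\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
The objective in \eqref{formula} is $2\,\E U(\vb,\eps)$. It is continuous on $[0,\infty)$ by dominated convergence, and it tends to infinity with $\eps$. So a minimizer $\eps(\sigma)$ exists.

The function $U$ satisfies (i) by Fact \ref{partial}. It satisfies (ii) and (iii), with $V=V_\sigma$, by Lemma \ref{tolerance}. Put $\Gamma=U(\cdot,\eps(\sigma))-V_\sigma$. Since $\eps(\sigma)$ minimizes $\E U(\vb,\eps)$, Proposition \ref{swap} and \eqref{tol} give
\begin{equation}\label{chain}
\E\|\w_\sigma(\vb)-\Pi(\vb,\Kc_{\eps(\sigma)})\|^2\le2\,\E\Gamma(\vb)\le\kappa .
\end{equation}
We now identify the middle term. We have
\[
2\sigma\,\E U(\vb,\eps(\sigma))=\min_{\eps\ge0}\{\sigma\D(\Kc_\eps)+2\la\eps\}\in[0,\sigma\D(\Kc_0)].
\]
By Fact \ref{envelope}, $D_\sigma$ is nonincreasing and this minimum equals $\int_0^\sigma D_r\,dr$. Together with \eqref{average}, this shows that $2\,\E\Gamma(\vb)=\Delta(\sigma)$, and \eqref{vectoreq} follows.

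The triangle inequality in $L^2$ now gives $|\sqrt{\NMSE(\sigma)}-\sqrt{D_\sigma}|\le\sqrt{\Delta(\sigma)}$. Since $D_r\le\D(\Kc_0)$ and $\NMSE$ is nonincreasing,
\[
0\le\Delta(\sigma)\le\D(\Kc_0)-\NMSE(\sigma)\to0\qquad\text{as }\sigma\to0 .
\]
Hence $D_\sigma\to\D(\Kc_0)$ as well.

Finally, let $\vb$ be standard normal. The function $\sqrt{2\Gamma}$ is $1$-Lipschitz by Lemma \ref{lip}, and its mean is at most $1$ by \eqref{chain}. The tail bound follows from \eqref{tol} and Fact \ref{gauss}.
\end{proof}

\subsection{Fixing the radius}

\begin{proof}[Proof of Theorem \ref{fixed}]
Put $M(\z,t)=\sup_{\|\w\|\le t}\{\ip{\z}{\w}-h_\sigma(\w)\}$. This is convex in $\z$ and, as noted in \cite{Cha,Bel}, concave in $t$. Choose $\s_0\in\Kc_0$. Then $h_\sigma(\w)\ge\ip{\s_0}{\w}$ and $h_\sigma(0)=0$, so
\[
0\le M(\z,t)\le t\|\z-\s_0\|.
\]
Hence $M(\z,\cdot)$ and $m_\sigma$ are finite, concave and continuous on $[0,\infty)$, and $t_\sigma$ is well defined. Put
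\[
U(\z,t)=\tfrac12\|\z\|^2-M(\z,t)+\tfrac12t^2,\qquad V(\z)=\min_\w\big\{\tfrac12\|\z-\w\|^2+h_\sigma(\w)\big\}.
\]
Then $U$ satisfies (i) and (ii), and $V$ is finite and convex. Writing $\w_\sigma=\w_\sigma(\z)$, Fact \ref{moreau} gives
\begin{align}
U(\z,t)&=\inf_{\|\w\|\le t}\Big\{\tfrac12\|\z-\w\|^2+h_\sigma(\w)+\tfrac12(t^2-\|\w\|^2)\Big\}\nonumber\\
&\ge V(\z)+\tfrac12\inf_{\|\w\|\le t}\big\{\|\w-\w_\sigma\|^2+t^2-\|\w\|^2\big\}
=V(\z)+\tfrac12(t-\|\w_\sigma\|)^2 .\label{radius}
\end{align}
Taking $t=\|\w_\sigma\|$ and $\w=\w_\sigma$ in the first line shows that $V=\inf_{t>0}U(\cdot,t)$; if $\w_\sigma=0$, use continuity at $t=0$. So (iii) holds.

Put $\Gamma=U(\cdot,t_\sigma)-V$. Since $t_\sigma$ minimizes $\E U(\vb,t)$, Proposition \ref{swap} and \eqref{radius} give
\[
\E(\|\w_\sigma(\vb)\|-t_\sigma)^2\le2\,\E\Gamma(\vb)\le\kappa .
\]
By Fact \ref{moreau}, $V(\z)=\frac12\|\z\|^2-V_\sigma(\z)$. Hence $\Gamma(\z)=V_\sigma(\z)-M(\z,t_\sigma)+\frac12t_\sigma^2$, and \eqref{average} shows that $2\,\E\Gamma(\vb)$ is the middle term of \eqref{fixedeq}. The remaining claims follow as before, from the triangle inequality and from the concentration of $\sqrt{2\Gamma}$.
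\end{proof}

\section{Optimal Tuning and Its Consequences}\label{sec:tuning}

\subsection{Fixing the multipliers}

\begin{proof}[Proof of Theorem \ref{tuning}]
The lower bound holds because $\sum_i\la_i\Sc_i\subseteq\sum_i\cone(\Sc_i)$. For the upper bound, put
\[
U(\z,\theta)=\tfrac12\dist\Big(\z,\sum_i\theta_i\Sc_i\Big)^2,\qquad\theta\in(0,\infty)^p.
\]
A convex set $\Sc$ satisfies $a\Sc+b\Sc=(a+b)\Sc$ for $a,b\ge0$. Therefore the set $\{(\s,\theta):\s\in\sum_i\theta_i\Sc_i\}$ is convex. By Fact \ref{partial}, $U$ is jointly convex and satisfies (i). The union over $\theta$ of the sets $\sum_i\theta_i\Sc_i$ is dense in $\sum_i\cone(\Sc_i)$, so $\inf_\theta U(\z,\theta)=\frac12\dist(\z,\sum_i\cone(\Sc_i))^2$. Now apply Corollary \ref{swapp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
We first check that there is no duality gap. Fix $\y$ and put
\[
P(\ub)=\inf\{\tfrac12\|\y-\x\|^2:\ \x\in\Cc,\ f_i(\x)-c_i\le u_i\text{ for all }i\}.
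\]
This function is convex and proper. It is lower semicontinuous, because the objective has compact sublevel sets and the constraints are closed. Its conjugate satisfies $P^*(-\tau)=-Q(\y,\tau)$ for $\tau\in[0,\infty)^p$, and is $+\infty$ elsewhere. So the identity $P(0)=P^{**}(0)$ \cite[Theorem 12.2]{Roc} reads
\[
\sup_{\tau\in[0,\infty)^p}Q(\y,\tau)=\tfrac12\dist(\y,\Cc')^2 .
\]
Since $Q(\y,\cdot)$ is finite and concave, the supremum over $(0,\infty)^p$ is the same.

Put $U(\y,\tau)=\frac12\|\y\|^2-Q(\y,\tau)$. This is a supremum of affine functions of $(\y,\tau)$, so it is jointly convex. It satisfies (i), because $Q(\cdot,\tau)$ is convex by Fact \ref{partial}. The random vector $\y$ has spread constant $\kappa\sigma^2$. Corollary \ref{swapp}, applied with $\y$ in place of $\vb$, gives
\begin{equation}\label{dualgap}
\inf_{\tau\in(0,\infty)^p}\E\big[\dist(\y,\Cc')^2-2Q(\y,\tau)\big]\le p\kappa\sigma^2 .
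\end{equation}
Let $\hat\x=\Proj(\y,\Cc')$. Since $f_i(\hat\x)\le c_i$, Fact \ref{moreau} gives, for all $\tau\in[0,\infty)^p$,
\[
\tfrac12\dist(\y,\Cc')^2\ge\tfrac12\|\y-\hat\x\|^2+\sum_i\tau_i(f_i(\hat\x)-c_i)\ge Q(\y,\tau)+\tfrac12\|\hat\x-\x_\tau(\y)\|^2 .
\]
Combining this with \eqref{dualgap} proves both claims.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{phase}]
Let $\delta$ be the statistical dimension of the descent cone of $f$ at $\x_0$, that is, the mean-squared-distance to its polar cone. By \cite[Theorem II]{ALMT}, the probability in question is at least $1-\eta$ if $m\ge\delta+a$, and at most $\eta$ if $m\le\delta-a$. Since $\paf\ne\emptyset$ and $\x_0$ is not a minimizer, the polar cone is the closure of $\cone(\paf)$ \cite[Theorem 23.7]{Roc}. So $\delta=\D(\cone(\paf))$, and Theorems \ref{main} and \ref{tuning} give $N-1\le\delta\le N$.
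\end{proof}

\begin{proof}[Proof of Corollary \ref{lasso}]
Put $f_\A(\ub)=\min\{f(\x):\A\x=\ub\}$. This is a norm on the range of $\A$ and is $+\infty$ elsewhere. So it is closed, convex and subdifferentiable at $\A\x_0$. We have $\A\x^*=\prox_{f_\A}(\y,\sigma\la)$. Since $f_\A(\A\x_0)=f(\bar\x)$, the definition of $\partial_\eps$ shows that $\ub\in\partial_\eps f_\A(\A\x_0)$ if and only if $\A^T\ub\in\partial_\eps f(\bar\x)$. Apply Theorem \ref{vector} to $f_\A$ at $\A\x_0$.
\end{proof}

\section{Tightness of the Bounds}\label{sec:tight}

In this section the noise is standard normal, so $\kappa=1$.

\subsection{The NMSE formulas}

\begin{propo}
The right-hand sides of \eqref{vectoreq}, \eqref{fixedeq} and \eqref{equiveq} cannot be lowered by any constant factor. Moreover, there are problems with $D_\sigma\to\infty$ in which
\[
\sqrt{D_\sigma}-\sqrt{\NMSE(\sigma)}\to\frac1{\sqrt{2\pi}}\qquad\text{and}\qquad t_\sigma-\sqrt{\NMSE(\sigma)}\to\frac1{\sqrt{2\pi}} .
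\]
So errors of order $\sqrt{D_\sigma}$ and $t_\sigma$ in the two formulas for $\NMSE(\sigma)$ are unavoidable.
\end{propo}
\begin{proof}
Take $n=1$, $x_0=0$ and $\la=\sigma=1$. For $b\ge r\ge1$, let $f(x)=-bx$ if $x\le r$, and $f(x)=+\infty$ otherwise. Then $w_1(v)=\min(v+b,r)$ and $\Kc_\eps=[-b,-b+\eps/r]$. With $u=\eps/r$, the objective in \eqref{formula} is
\[
\E(v+b-u)_+^2+\E(v+b)_-^2+2ru .
\]
It is minimized at $u=b-c$, where $c<r$ solves $\E(v+c)_+=r$. As $r\to\infty$, we have $c\to\infty$ and $r-c=\E(v+c)_-\to0$. Hence
\begin{equation}\label{example}
\Pi(v,\Kc_{\eps(1)})-(v+r)=(v+c)_+-(v+b)_--(v+r)\to0\quad\text{in }L^2 .
\end{equation}

First let $b=2r$. Then $w_1(v)-r\to0$ in $L^2$. By \eqref{example}, the left side of \eqref{vectoreq} tends to $\E v^2=1$. So $\Delta(1)\to1$ as well.

Next let $b=r$. Then $w_1(v)=r-v_-$, so $\sqrt{\NMSE(1)}=r-1/\sqrt{2\pi}+o(1)$. By \eqref{example}, $\sqrt{D_1}=r+o(1)$. Also
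\[
m_1(t)=\min(t,r)\,\E(v+r)_++t\,\E(v+r)_- .
\]
This has slope greater than $r$ on $(0,r)$ and less than $r$ on $(r,\infty)$, so $t_1=r$. The two limits follow.

For \eqref{fixedeq}, take $f(x)=-bx$ on all of $\R$. Then $w_1(v)=v+b$ and $t_1=\E|v+b|$. The left side equals $\Var|v+b|$, which tends to $1$ as $b\to\infty$.

For \eqref{equiveq}, take $p=1$, $\Cc=\R$, $f_1(x)=x$ and $c_1=-b$. The two estimators differ by $(v+b)_+-\tau$. For every $\tau$, the second moment of this is at least $\Var(v+b)_+$, which tends to $1$. A product of $p$ copies covers general $p$.
\end{proof}

\subsection{Optimal tuning of the $\ell_1$ norm}

\begin{propo}
Let $f$ be the $\ell_1$ norm on $\R^n$, with $n=k+\lceil k^{3/4}\rceil$, and let $\x_0$ have exactly $k$ nonzero entries. Then the gap \eqref{gap} tends to $1$ as $k\to\infty$. Consequently the factor $p$ in \eqref{tuningeq} is optimal.
\end{propo}
\begin{proof}
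By symmetry, we may assume that the first $k$ entries of $\x_0$ are positive. Then
\[
J(\la):=\dist(\vb,\la\paf)^2=\sum_{i\le k}(v_i-\la)^2+\sum_{i>k}(|v_i|-\la)_+^2 .
\]
Let $\hat\la$ minimize $J$ on $[0,\infty)$, so that $\D(\cone(\paf))=\E J(\hat\la)$. Strong convexity gives $J(\la)-J(\hat\la)\ge k(\la-\hat\la)^2$ for all $\la\ge0$. Put
\[
S=\sum_{i\le k}v_i,\qquad T=\sum_{i>k}|v_i|,\qquad\psi(\la)=k\la-\sum_{i>k}(|v_i|-\la)_+ .
\]
Then $J'=2(\psi-S)$ and $\psi(0)=-T$, so $\psi(\hat\la)=\max(S,-T)$.

Condition on $\mathcal F=(v_i)_{i>k}$. Then $\psi$ is a fixed $n$-Lipschitz function, and $S/\sqrt k$ is standard normal. Write $\phi(t)=\Var\max(G,-t)$ for a standard normal $G$. For every $\la\ge0$,
\[
\E[J(\la)-J(\hat\la)]\ge k\,\E\Var(\hat\la\mid\mathcal F)\ge\frac{k}{n^2}\,\E\Var(\psi(\hat\la)\mid\mathcal F)=\frac{k^2}{n^2}\,\E\,\phi(T/\sqrt k).
\]
We have $0\le\phi\le1$ and $\phi(t)\to1$ as $t\to\infty$. Also $k/n\to1$, and $T/\sqrt k\to\infty$ in probability. So the right side tends to $1$, and Theorem \ref{tuning} supplies the matching upper bound. For general $p$, place $p$ copies of $\paf$ in disjoint blocks of coordinates.
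\end{proof}

\section{Discussion of the Results}

The subdifferential determines the worst case NMSE of a proximal estimator, and we have shown that the $\eps$-subdifferentials determine the NMSE at every noise level, up to an error of optimal order. The same argument fixes the accuracy of Chatterjee's formula and of the usual recipe for the statistical dimension. In each case, replacing one data-dependent scalar by a constant costs at most one unit of noise variance.

\subsection{Future directions}
\begin{itemize}
\item \emph{The scalar constant:} The best constant in the first bound of \eqref{maineq} lies between $1/\sqrt{2\pi}$ and $1$. We have not determined it.
\item \emph{Discrete noise:} For independent random signs, $\kappa$ is not bounded uniformly in $n$. Our bounds are then not dimension-free, and we do not know the optimal ones.
\item \emph{Classes of signals:} In Corollary \ref{phase}, $\la$ may depend on $\x_0$. A version with one $\la$ for a whole class of signals, as in \cite{DJM}, requires more when the subdifferentials in the class are not congruent.
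\end{itemize}

\appendix
\section{Auxiliary Results}\label{app}

\begin{fact}[Moreau's decomposition and strong convexity; {\cite{Mor}, \cite[Theorem 31.5]{Roc}}]\label{moreau}
Let $h$ be closed, proper and convex on $\R^n$, with conjugate $h^*$. Each of the problems
\[
\min_\w\{\tfrac12\|\z-\w\|^2+h(\w)\},\qquad\min_\s\{\tfrac12\|\z-\s\|^2+h^*(\s)\}
\]
has a unique minimizer. The minimizers add up to $\z$, and the minimum values add up to $\frac12\|\z\|^2$. In either problem, the objective at any point exceeds the minimum by at least half the squared distance from that point to the minimizer.
\end{fact}

\begin{fact}[Partial minimization; {\cite[Section 5]{Roc}}]\label{partial}
The infimum of a jointly convex function over some of its variables is convex in the others. An infimum of concave functions is concave. In particular, for any nonempty set $\Cc$, the function $\dist(\z,\Cc)^2-\|\z\|^2=\inf_{\s\in\Cc}\{\|\s\|^2-2\ip{\z}{\s}\}$ is concave in $\z$.
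\end{fact}

\begin{fact}[Envelopes]\label{envelope}
Let $\varphi(\sigma)=\min_{i\in I}\{\sigma a_i+b_i\}$, with $a_i\ge0$, and let the minimum be attained at $i(\sigma)$ for each $\sigma>0$. Assume that $\varphi(\sigma)\to0$ as $\sigma\to0$. Then $a_{i(\sigma)}$ is nonincreasing, and $\varphi(\sigma)=\int_0^\sigma a_{i(r)}\,dr$.
\end{fact}
\begin{proof}
For $0<r<r'$, minimality gives $(r'-r)a_{i(r')}\le\varphi(r')-\varphi(r)\le(r'-r)a_{i(r)}$. This proves monotonicity. Summing over fine partitions of $[r,\sigma]$ gives $\varphi(\sigma)-\varphi(r)=\int_r^\sigma a_{i(u)}\,du$. Now let $r\to0$.
\end{proof}

\begin{fact}[Gaussian concentration; {\cite[Theorems 3.20 and 5.6]{BLM}}]\label{gauss}
If $\vb$ is standard normal and $F$ is $1$-Lipschitz, then $\Var F(\vb)\le1$, and $\Pro(F(\vb)>\E F(\vb)+u)\le e^{-u^2/2}$ for all $u\ge0$.
\end{fact}

\end{document}
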